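# The golden inequality for cubic graphs, with a sharp gap

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that Tutte's golden identity, in its Galois conjugate form, becomes an inequality for arbitrary cubic graphs, as conjectured by Agol and Krushkal. After normalisation, the difference of the two sides is monotone under topological minors, and we determine its least value on nonplanar graphs of each order. The difficulty is that Tutte's linear relation holds only in planar surroundings. To control its failure, we compare the flow polynomial of a near-cubic graph with that of a double.

**AMS Classification** 05C31; 05C10, 05C21

**Keywords** Flow polynomial, cubic graph, golden identity, planarity

## 1 Introduction

Let $\phi=(1+\sqrt5)/2$. The flow polynomial $F_G$ of a planar cubic graph $G$ satisfies Tutte's golden identity [7],
$$F_G(\phi+2)=\phi^{|E(G)|}F_G(\phi+1)^2 .$$
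Behind this identity lies a linear relation, which Fendley and Krushkal [4] identified with an element of the trace radical of the Temperley–Lieb algebra. Versions of the identity are known for quantum invariants of spatial graphs [2] and of graphs on the torus [5]. For the flow polynomial itself, it already fails on $K_{3,3}$.

Agol and Krushkal [1, 2] conjectured that at the conjugate values
$$a=\frac{3-\sqrt5}{2},\qquad b=\frac{5-\sqrt5}{2}$$
the failure always has the same sign. Precisely, set
$$\delta(G)=(-\phi)^{|E(G)|}F_G(b)-F_G(a)^2. \tag{1}$$
Conjecture 1.1 of [2] states that $\delta(G)\ge0$ for every bridgeless cubic graph, with equality exactly when $G$ is planar. In [2] this is proved for a family of graphs drawn with one crossing. In [1] the corresponding inequality is established for the linear relation.

Our main result, Theorem 4.3, proves the conjecture in a stronger form. If $G$ and $H$ are connected bridgeless cubic graphs and $G$ contains a subdivision of $H$, then
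$$\delta(G)\ \ge\ \phi^{|V(G)|-|V(H)|}\,\delta(H)\ \ge\ 0. \tag{2}$$
In particular, a nonplanar $G$ has $\delta(G)\ge2\phi^{|V(G)|-5}$, and this bound is attained in every even order from six onwards.

The proof passes through graphs having one vertex of arbitrary degree, on which we perform deletion and contraction at that vertex. Such an induction was used by Jackson [6] to study flow roots. For these graphs, the square in (1) must be replaced by the flow polynomial of the double of the graph with that vertex removed. The resulting statement is Theorem 4.2. The error term at each step of its proof is exactly the expression whose sign was found in [1].

We emphasise that Galois conjugation does not preserve inequalities. The companion inequality at $\phi+1$ and $\phi+2$, also conjectured in [1, 2], is a separate problem, and on it we obtain only a partial result.

## 2 Flow polynomials, cones and doubles

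Graphs are finite, and may have loops and parallel edges. For a prime $p$, the value $F_G(p)$ counts the nowhere-zero $\mathbb F_p$-flows on $G$. We use the following standard properties.

- An edgeless graph has $F_G=1$, and a loop contributes a factor $Q-1$ to $F_G(Q)$.
- For any other edge $e$, we have $F_G=F_{G/e}-F_{G\setminus e}$.
- The polynomial is unchanged by subdivision, and is multiplicative over components.
- It vanishes identically if $G$ has a bridge. Otherwise it has no zero in $(-\infty,1)$ [8].

The values needed below are
$$a-1=-\phi^{-1},\qquad a-2=-\phi,\qquad b-1=\phi^{-2},\qquad b-2=-\phi^{-1}. \tag{3}$$

By a *tangle* we mean a connected graph $T$ whose vertices consist of $n\ge0$ *inner vertices* of degree three and $k\ge1$ *ends* of degree one. No embedding is implied. Thus $|E(T)|=(3n+k)/2$. The only tangle with $n=0$ is the *arc*, a single edge.

The *cone* $CT$ is obtained by identifying all the ends of $T$ to a single vertex $w$. The *double* $DT$ is obtained from two copies of $T$ by identifying corresponding ends. We set
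$$c(T)=(-\phi)^{|E(T)|}F_{CT}(b),\qquad d(T)=F_{DT}(a),$$
$$\Delta(T)=(-1)^{n+1}\bigl(c(T)-d(T)\bigr). \tag{4}$$
For the arc, $c=d=-\phi^{-1}$. If $k=1$, both $CT$ and $DT$ have a bridge. In either case $\Delta(T)=0$.

Now suppose that $n\ge1$ and $k\ge2$. Choose an end of $T$, let $e$ be its edge, and let $x$ be the other endpoint of $e$. Since $T$ is connected, $x$ is an inner vertex and carries no loop. Delete $e$ and the chosen end, so that $x$ has degree two. We then form two graphs:

- $T_0$, by suppressing $x$;
- $T_1$, by splitting $x$ into two new ends $i$ and $j$.

Each has $n-1$ inner vertices, and they have $|E(T)|-2$ and $|E(T)|-1$ edges respectively. The graph $T_0$ is a tangle. The graph $T_1$ is either a tangle or has two components, one containing $i$ and the other $j$.

Observe that $CT/e=CT_1$, and that $CT\setminus e$ is a subdivision of $CT_0$. Deletion and contraction therefore give
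$$c(T)+\phi\,c(T_1)+\phi^2c(T_0)=0. \tag{5}$$

## 3 Some calculations across small cuts

We begin with a counting remark. Prescribe the net inflow in $\mathbb F_p$ at certain terminal vertices of a graph, and require conservation at the others. By inclusion and exclusion, the number of nowhere-zero solutions is
$$\sum_A(-1)^{|E\setminus A|}p^{\operatorname{null}(A)}.$$
Here $\operatorname{null}(A)$ is the cycle rank, and $A$ runs over the spanning subgraphs in which each component has total inflow zero. This number depends only on which subsets of the prescribed values sum to zero. Hence, for two or three terminals, it is the same for all choices of nonzero values with sum zero.

**Lemma 3.1** *Let $T$ be a tangle.*

1. *If $k=2$, then $F_{DT}=F_{CT}^2/(Q-1)$.*
2. *If $k=3$, then $F_{DT}=F_{CT}^2/\bigl((Q-1)(Q-2)\bigr)$.*
3. *If $T_1$ is defined and disconnected, then $F_{CT}=(Q-2)F_{CT_0}$ and $F_{DT}=(Q-2)F_{DT_0}$.*

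*Proof.* It suffices to take $Q=p$ an odd prime. In the first two parts, there are respectively $M=p-1$ and $M=(p-1)(p-2)$ choices of nonzero values at the ends with sum zero. Each choice has the same number $N$ of extensions over $T$. So $F_{CT}(p)=MN$ and $F_{DT}(p)=MN^2$.

For the third part, if a component of $T_1$ contains no end of $T$, then all four graphs have a bridge. Otherwise, $CT$ consists of three networks in parallel between $x$ and $w$: the edge $e$, and the images of the two components. Each network meets $x$ in one edge, so it carries a nonzero net flow. Writing $N$ and $N'$ for the numbers of extensions over the last two networks, we have
$$F_{CT}(p)=(p-1)(p-2)NN',\qquad F_{CT_0}(p)=(p-1)NN'.$$
The same count applies to $DT$, which consists of three such networks between the two copies of $x$. ∎

Next let $O$ be a graph with marked vertices $v_1,v_2,v_3,v_4$, not necessarily distinct. We close it up in three ways:

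- $O_*$ has new vertices $x,y$ and new edges $xv_1,\ xv_2,\ xy,\ yv_3,\ yv_4$;
- $O_1$ has new edges $v_1v_4$ and $v_2v_3$;
- $O_0$ has new edges $v_1v_2$ and $v_3v_4$.

Set
$$\Lambda(O)=(-1)^{|E(O_*)|-|V(O_*)|}\Bigl(F_{O_*}(a)+\phi F_{O_1}(a)+\phi^2F_{O_0}(a)\Bigr).$$
The inequality in the next lemma is due to Agol and Krushkal [1, §3]. We include their argument, in a form that records the connectivity hypothesis and the vanishing criterion which we need.

**Lemma 3.2** *If every component of $O$ contains a marked vertex, then $\Lambda(O)\ge0$. Moreover, $\Lambda(O)=0$ unless $O$ contains vertex-disjoint paths from $v_1$ to $v_3$ and from $v_2$ to $v_4$.*

*Proof.* We use induction on the number of edges. Suppose first that there are none, so that $O$ is described by a partition of $\{1,2,3,4\}$. If some block is a singleton, then all three closures have a bridge. For the remaining partitions, (3) gives the following values.

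| Partition | $F_{O_*}$ | $F_{O_1}$ | $F_{O_0}$ | $\Lambda(O)$ |
|---|---|---|---|---|
| $\{1,2,3,4\}$ | $(Q-1)(Q-2)^2$ | $(Q-1)^2$ | $(Q-1)^2$ | $0$ |
| $\{1,2\},\{3,4\}$ | $0$ | $Q-1$ | $(Q-1)^2$ | $0$ |
| $\{1,4\},\{2,3\}$ | $(Q-1)(Q-2)$ | $(Q-1)^2$ | $Q-1$ | $0$ |
| $\{1,3\},\{2,4\}$ | $(Q-1)(Q-2)$ | $Q-1$ | $Q-1$ | $\phi$ |

In the last row the required paths exist and have length zero.

Now let $f$ be an edge of $O$. If it is a loop, then $\Lambda(O)=\phi^{-1}\Lambda(O\setminus f)$. If $O\setminus f$ has a component without a marked vertex, then $f$ is a bridge of each closure, and $\Lambda(O)=0$. In every other case,
$$\Lambda(O)=\Lambda(O/f)+\Lambda(O\setminus f),$$
and both graphs on the right satisfy the hypothesis. Disjoint paths in either of them give disjoint paths in $O$, so both assertions follow. ∎

## 4 The inequality

We first compare (5) with the corresponding expression for doubles.

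**Lemma 4.1** *Let $T$ be a tangle with $n\ge1$ and $k\ge2$, and choose any end.*

1. *If $T_1$ is disconnected, then $\Delta(T)=\phi\,\Delta(T_0)$.*
2. *If $T_1$ is connected, then $\Delta(T)\ge\phi\,\Delta(T_1)+\phi^2\Delta(T_0)$, with equality whenever $CT$ is planar.*

*Proof.* In the disconnected case, Lemma 3.1 and (3) give
$$c(T)=\phi^2(b-2)\,c(T_0)=-\phi\,c(T_0),\qquad d(T)=(a-2)\,d(T_0)=-\phi\,d(T_0).$$
The sign in (4) changes between $T$ and $T_0$, which proves the first assertion.

In the connected case, form $O$ from $T_1$ and a copy $\overline T_1$ by identifying corresponding ends other than $i$ and $j$. Mark the vertices
$$(v_1,v_2,v_3,v_4)=(i,j,\bar\jmath,\bar\imath).$$
Since $k\ge2$, the graph $O$ is connected. Up to subdivision, its closures $O_*$, $O_1$ and $O_0$ are $DT$, $DT_1$ and $DT_0$. In particular,
$$|E(O_*)|-|V(O_*)|=(3n+k)-(2n+k)=n.$$
Using (4) and (5), we obtain
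$$
\begin{aligned}
\Delta(T)-\phi\Delta(T_1)-\phi^2\Delta(T_0)
&=(-1)^n\bigl(d(T)+\phi\,d(T_1)+\phi^2d(T_0)\bigr)\\
&=\Lambda(O),
\end{aligned}
$$
which is nonnegative by Lemma 3.2.

If $CT$ is planar, embed it in the sphere and remove a small disc about $w$. This embeds $T$ in a disc with its ends on the boundary. Reflection in that boundary embeds $DT$ in the sphere. Removing a neighbourhood of the doubled edge $e$ now leaves $O$ in a disc, with $i,j,\bar\jmath,\bar\imath$ in this cyclic order on the boundary. The disjoint paths of Lemma 3.2 cannot exist, so $\Lambda(O)=0$. ∎

**Theorem 4.2** *For every tangle $T$ with $n$ inner vertices,*
$$(-1)^{n+1}\Bigl((-\phi)^{|E(T)|}F_{CT}(b)-F_{DT}(a)\Bigr)\ \ge\ 0,$$
*and equality holds if $CT$ is planar.*

*Proof.* The cases $n=0$ and $k=1$ were treated in Section 2. The others follow from Lemma 4.1 by induction on $n$. For the equality, note that deletion and contraction preserve planarity, so $CT_0$ and $CT_1$ are planar whenever $CT$ is. ∎

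Combining the theorem with Lemma 4.1, we also have
$$\Delta(T)\ge\phi\,\Delta(T_0),\qquad\text{and}\qquad \Delta(T)\ge\phi\,\Delta(T_1)\ \text{ if $T_1$ is connected}. \tag{6}$$

Now let $G$ be a connected bridgeless cubic graph. It has neither a loop nor a cut vertex. So we obtain a tangle $G^w$ by splitting a vertex $w$ into three ends, and a tangle $G^f$ by cutting an edge $f$ at an interior point.

The first of these has $|V(G)|-1$ inner vertices and $|E(G)|$ edges. The second has $|V(G)|$ inner vertices and $|E(G)|+1$ edges. Both have cone $G$, up to subdivision. As $|V(G)|$ is even, Lemma 3.1 and (3) give
$$\Delta(G^w)=\delta(G),\qquad \Delta(G^f)=\phi\,\delta(G). \tag{7}$$

**Theorem 4.3** *Let $G$ be a connected bridgeless cubic graph.*

1. *We have $\delta(G)\ge0$, and $\delta(G)=0$ if $G$ is planar.*
2. *If $G$ contains a subdivision of a connected bridgeless cubic graph $H$, then (2) holds.*
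3. *If $G$ is nonplanar, then $\delta(G)\ge2\phi^{|V(G)|-5}$. Equality occurs for some graph of each even order at least six.*

*Proof.* The first assertion follows from Theorem 4.2 and (7).

For the second, suppose initially that $G$ is obtained from $H$ by inserting two new vertices $w,x$ into its edges and joining them by a new edge $e$. Let $f$ be the edge of $H$ containing $w$. Take $T=G^w$, and choose the end belonging to $e$. Then $T_0=H^f$, so (6) and (7) give
$$\delta(G)\ge\phi^2\delta(H). \tag{8}$$

In general, $G$ is $2$-connected, so it is obtained from the given subdivision of $H$ by successively adding paths which meet the current subgraph only in two distinct endpoints [3, §3.1]. As $G$ is cubic, these endpoints have degree two in the current subgraph. After suppressing vertices of degree two, each addition is of the kind just considered. Iterating (8) proves (2).

For the third assertion, a nonplanar cubic graph contains a subdivision of $K_{3,3}$ by Kuratowski's theorem. From
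$$F_{K_{3,3}}(Q)=(Q-1)(Q-2)(Q^2-6Q+10)$$
we find $F_{K_{3,3}}(a)=3\phi^2$ and $F_{K_{3,3}}(b)=-\sqrt5\,\phi^{-2}$. Hence
$$\delta(K_{3,3})=\sqrt5\,\phi^7-9\phi^4=2\phi,$$
and the bound follows from (2).

Finally, if $w$ and $x$ are inserted into the same edge of $H$, then $T_1$ has an arc as one of its two components. The first part of Lemma 4.1 then makes (8) an equality. Applying this operation repeatedly to $K_{3,3}$ attains the bound in every even order. ∎

**Corollary 4.4** *Every bridgeless cubic graph satisfies*
$$(-\phi)^{|E(G)|}F_G\!\left(\frac{5-\sqrt5}2\right)\ \ge\ F_G\!\left(\frac{3-\sqrt5}2\right)^{2},$$
*with equality if and only if it is planar.*

*Proof.* Both sides are multiplicative over components, and the right side is strictly positive on each component. Apply Theorem 4.3 to the components. ∎

We can now also settle the case of equality in Theorem 4.2. If $CT$ has a bridge, then so does $DT$, and $\Delta(T)=0$. The remaining case is the following.

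**Corollary 4.5** *If $CT$ is bridgeless and nonplanar, then $\Delta(T)\ge2\phi^{n-4}$.*

*Proof.* We use induction on $n$. For $k=2$ or $3$, the assertion follows from (7) and Theorem 4.3.

Let $k\ge4$. Only the vertex $w$ of $CT$ has degree greater than three, so $CT$ contains a subdivision $K$ of $K_{3,3}$. Choose an end whose edge $e$ is not in $K$. Then $CT_0$ is nonplanar. If it is also bridgeless, we conclude by (6) and induction.

Otherwise $F_{CT_0}=0$ while $F_{CT}\ne0$, so $T_1$ is connected by Lemma 3.1. A bridge of $CT\setminus e$ must separate $x$ from $w$. Thus $K$ does not contain both of these vertices, and it survives in the bridgeless graph $CT/e=CT_1$. Again (6) and induction apply. ∎

## 5 Extensions

We conclude with the values originally considered by Tutte. The following is also proposed in [1, 2].

**Conjecture 5.1** (Agol–Krushkal) *Every cubic graph satisfies*
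$$F_G(\phi+2)\le\phi^{|E(G)|}F_G(\phi+1)^2. \tag{9}$$

The automorphism $\sqrt5\mapsto-\sqrt5$ sends $a$, $b$ and $-\phi$ to $\phi+1$, $\phi+2$ and $\phi^{-1}$. So Corollary 4.4 shows that a bridgeless cubic graph gives equality in (9) exactly when it is planar. We have not proved the inequality (9). Our recursion does restrict any possible counterexample.

**Theorem 5.2** *Every cubic graph satisfies $|F_G(\phi+2)|\le\phi^{|E(G)|}$. In particular, (9) holds whenever $|F_G(\phi+1)|\ge1$.*

*Proof.* Let $c'(T)=\phi^{-|E(T)|}F_{CT}(\phi+2)$ be the conjugate of $c(T)$. We claim that $|c'(T)|\le1$ whenever $n\ge1$.

If $k=1$, then $c'(T)=0$. The only other tangle with $n=1$ is the tripod, for which $c'=1$. For $n\ge2$ and $k\ge2$, conjugating the relations for $c$ gives
$$c'(T)=\phi^{-1}c'(T_1)-\phi^{-2}c'(T_0)\qquad\text{or}\qquad c'(T)=\phi^{-1}c'(T_0),$$
according as $T_1$ is connected or not. Since $\phi^{-1}+\phi^{-2}=1$, the claim follows by induction.

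Taking $T=G^w$ proves the theorem for connected bridgeless graphs. The general case follows by multiplicativity and the vanishing on graphs with a bridge. ∎

As an example, the Möbius ladder $M_m$ with $m\ge3$ rungs has
$$F_{M_m}(Q)=(Q-2)^m+(Q-1)(Q-3)^m-(-1)^m,$$
and so
$$\delta(M_m)=\phi^{3m-3}-2\phi^{2m-1}+2\phi^m-1.$$
The conjugate of this number is at most $\phi^{-6}+2\phi^{-5}+2\phi^{-3}-1<0$, which verifies (9) for the whole family. On the other hand, $F_{M_m}(a)^2$ is asymptotic to $\phi^{4m-2}$. The ratio of the two sides in Corollary 4.4 therefore tends to one along this family, so the additive gap of Theorem 4.3 cannot be replaced by a uniform multiplicative one.
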